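\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Ginzburg--Landau dynamics and the Stefan problem]{Sharp interface limit of the Ginzburg--Landau equations for type-I superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

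\begin{abstract}
We study the time-dependent Ginzburg--Landau equations of superconductivity on a planar domain as the penetration depth tends to zero. For every Ginzburg--Landau parameter $\kappa<1/\sqrt2$ and well-prepared data, the limit is the one-phase Stefan problem: the magnetic field diffuses in the normal phase and takes the critical value on a front that advances into the superconductor. No symmetry is assumed, whereas the work of Bronsard--Stoth \cite{BS} treats radial solutions.
\end{abstract}

\maketitle

\section{Introduction}

A type-I superconductor in a supercritical magnetic field turns normal through the motion of a thin front. The standard model for this process is the time-dependent Ginzburg--Landau system \cite{GE}. For a long cylinder with cross-section $\Omega\subset\R^2$ in an axial field $h(t)$, it reads
\begin{equation}\label{GL}
\left\{\begin{aligned}
&\gamma(\ve^2\pa_t-i\phi)\psi=D_A^2\psi+\kappa^2(1-|\psi|^2)\psi,\\
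&\ve^2\pa_tA-\ve\nabla\phi+\ve^2\curl^*\curl A=\im(\bar\psi D_A\psi),
\end{aligned}\right.
\qquad D_A=\ve\nabla-iA,
\end{equation}
with
\begin{equation}\label{BC}
\bn\cdot D_A\psi=0,\qquad \ve\curl A=h(t),\qquad A\cdot\bn=0\qquad\text{on }\pa\Omega .
\end{equation}
Here $\psi$ is the complex order parameter, $A$ and $\phi$ are the electromagnetic potentials, $\ve$ is the penetration depth, and $\gamma>0$ is a constant. The material is of type I when $0<\kappa<1/\sqrt2$. The magnetic field is $\ve\curl A$ and the electric field is $\nabla\phi-\ve\pa_tA$. The equations are invariant under the gauge transformations
\[
(\psi,A,\phi)\mapsto(\psi e^{i\chi},\,A+\ve\nabla\chi,\,\phi+\ve^2\pa_t\chi),
\]
and they form a gradient flow of
\[
\cG(\psi,A)=\frac12\int_\Omega\Big\{|D_A\psi|^2+(\ve\curl A-h)^2+\frac{\kappa^2}{2}(1-|\psi|^2)^2\Big\}\ud x .
\]

In the macroscopic theory of Pippard \cite{Pi} and Keller \cite{Ke}, a curve $\Gamma_t$ separates a superconducting region $\Omega_t^-$, which carries no field, from a normal region $\Omega_t^+$. The field $H$ in the normal region solves the one-phase Stefan problem
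\begin{equation}\label{Stefan}
\left\{\begin{aligned}
&\pa_tH=\Delta H&&\text{in }\Omega_t^+,\\
&H=H_c,\quad \pa_\nu H=VH_c&&\text{on }\Gamma_t,\\
&H=h(t)&&\text{on }\pa\Omega .
\end{aligned}\right.
\end{equation}
Here $H_c=\kappa/\sqrt2$ is the critical field, $\nu$ is the unit normal pointing into $\Omega_t^+$, and $V$ is the speed of $\Gamma_t$ in the direction $-\nu$.

Chapman--Howison--Ockendon \cite{CHO} and Chapman \cite{Ch} obtained \eqref{Stefan} from \eqref{GL} by formal asymptotics as $\ve\to0$. The one-dimensional transition layer was constructed in \cite{CHMO}. Bronsard--Stoth \cite{BS} proved convergence for radially symmetric solutions with monotone data, using energy estimates and maximum principles. To our knowledge, the limit has remained open without symmetry. For rigorous results on the static theory of type-I materials, see \cite{COS}.

For phase field equations, symmetry assumptions can often be removed by combining matched asymptotic expansions with a lower bound on the spectrum of the linearized operator \cite{dMS,ABC}. Caginalp--Chen \cite{CC} reached Stefan problems in this way from a model with a scalar order parameter. For vector-valued Allen--Cahn equations whose wells are manifolds, the method was developed by Fei--Lin--Wang--Zhang \cite{FLWZ} and Dong--Wang \cite{DW}.

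The purpose of this paper is to justify \eqref{Stefan} without symmetry, in the whole type-I range. Let $\Omega$ be smooth, bounded and simply connected, and let $0<\kappa<1/\sqrt2$. Let $(\Gamma_t,H)$ be a smooth solution of \eqref{Stefan} on $[0,T]$, where $\Omega_t^-\Subset\Omega$ is a finite union of smooth Jordan domains with disjoint closures. We assume that for $t\in[0,T]$,
\begin{equation}\label{ass}
V>0\ \text{ on }\Gamma_t,\qquad H>\kappa^2\ \text{ in }\overline{\Omega_t^+},\qquad h>\kappa^2/\Theta_0 .
\end{equation}
The de Gennes constant $\Theta_0\approx0.59$ is the bottom of the spectrum of the Neumann magnetic Laplacian with unit field on a half-plane \cite{FH}.

The first condition in \eqref{ass} excludes the supercooled Stefan problem. The other two say that superconductivity does not nucleate in the normal phase, either in the bulk or at the surface. If $H(\cdot,0)\ge H_c$ and $h>H_c$, then the second condition follows from the maximum principle, and the first follows for $t>0$ from Hopf's lemma. The third is then automatic if $\kappa<\Theta_0/\sqrt2$. Smooth local solutions of \eqref{Stefan} exist for compatible data \cite{Han}.

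We begin with approximate solutions of arbitrary order.

\begin{theorem}[Construction of approximate solutions]\label{th:app}
For every integer $K\ge6$ and all small $\ve$, there is a smooth pair $(\psi^K,A^K)$ on $\overline\Omega\times[0,T]$ which satisfies \eqref{BC}, and which satisfies \eqref{GL} with $\phi=0$ up to a remainder $\mathcal R^K$ with $|\mathcal R^K|\le C\ve^K$. Moreover, for some $\alpha>0$,
\begin{equation}\label{app:lim}
\big||\psi^K|-\mathbf 1_{\Omega_t^-}\big|+\big|\ve\curl A^K-H\mathbf 1_{\Omega_t^+}\big|\le C\big(\ve+e^{-\alpha\operatorname{dist}(x,\Gamma_t)/\ve}\big).
\end{equation}
\end{theorem}

The second variation of $\cG$ at $(\psi,A)=(\psi^K,A^K)$ is
\begin{equation}\label{Hess}
\begin{aligned}
\cH(\varphi,q)=\int_\Omega\Big\{&|D_A\varphi-iq\psi|^2-2\re\big(i\varphi\,q\cdot\overline{D_A\psi}\big)+(\ve\curl q)^2\\
&+\kappa^2(|\psi|^2-1)|\varphi|^2+2\kappa^2\big(\re(\bar\psi\varphi)\big)^2\Big\}\ud x .
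\end{aligned}
\end{equation}
The next theorem is the core of the paper. Its factor $\ve^2$ matches the factor in front of the time derivatives in \eqref{GL}.

\begin{theorem}[Spectral lower bound estimate]\label{th:spec}
For all small $\ve$, all $t\in[0,T]$ and all $(\varphi,q)\in H^1(\Omega;\mathbb C\times\R^2)$,
\[
\cH(\varphi,q)\ge-C\ve^2\int_\Omega\big(|\varphi|^2+|q|^2\big)\ud x,
\]
with $C$ independent of $\ve$ and $t$.
\end{theorem}

By a solution of \eqref{GL}--\eqref{BC} we mean a weak solution with $(\psi,A)\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ and $\phi\in L^2(0,T;H^1)$. For global existence see \cite{CHL,FKT}. Below, $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\begin{theorem}[Nonlinear stability]\label{th:err}
There are $c_0,\ve_0,C>0$ with the following property. Let $\ve\le\ve_0$, and let $(\psi^\ve,A^\ve,\phi^\ve)$ be a solution of \eqref{GL}--\eqref{BC} with
\[
e_0:=\|(\psi^\ve-\psi^K)(0)\|+\|(A^\ve-A^K)(0)\|\le c_0\ve^3 .
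\]
Then, after a gauge transformation, $\varphi=\psi^\ve-\psi^K$ and $q=A^\ve-A^K$ satisfy
\begin{equation}\label{err}
\sup_{[0,T]}\big(\|\varphi\|^2+\|q\|^2\big)+\int_0^T\big(\|D_{A^K}\varphi\|^2+\|\ve\nabla q\|^2\big)\ud t\le C\big(e_0^2+\ve^{2K-4}\big).
\end{equation}
In particular, in any gauge,
\begin{equation}\label{conv}
\sup_{[0,T]}\big\||\psi^\ve|-\mathbf 1_{\Omega_t^-}\big\|+\big\|\ve\curl A^\ve-H\mathbf 1_{\Omega_t^+}\big\|_{L^2(\Omega\times(0,T))}\le C\ve^{1/2}.
\end{equation}
\end{theorem}

These results concern well-prepared data and the time interval on which the front is smooth. The radial data of \cite{BS} are subject to different conditions, so that theorem is not a special case of ours. We make no claim in three dimensions or for $\kappa\ge1/\sqrt2$.

The difficulty in Theorem \ref{th:spec} is a cross term between the amplitude and the phase, and a similar term is treated by Dong--Wang \cite{DW}, whose factorization we use. They divide the radial part of a perturbation by the derivative of the profile, and the angular part by the profile itself. They then integrate the cross term by parts, so that the equation for the flux through the layer cancels its singular part.

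Here the layer is described by an amplitude $f(z)$ and a tangential potential $Q(z)$, and the flux is the supercurrent $f^2Q$. In contrast with \cite{DW}, the cross term is of leading order and the flux is not constant. It obeys Amp\`ere's law $Q''=f^2Q$ instead. We write the radial part as $\xi f'$ and integrate by parts against the multiplier $\xi f^2Q$. This bounds the flat second variation from below by
\begin{equation}\label{intro:W}
\int W|\nabla\xi|^2,\qquad W=(f')^2-f^2Q^2 .
\end{equation}
Two further facts complete the argument.
\begin{itemize}
\item The weight $W$ is pointwise positive when $\kappa<1/\sqrt2$. This is a planar analogue of an inequality used by Gustafson--Sigal \cite{GS} for vortices, and its proof uses the first-order expressions of Bogomol'nyi \cite{Bo}.
\item On the null direction $\xi=\text{const}$ of \eqref{intro:W}, the correction of order $\ve$ equals $\frac12VH_c^2\xi^2$. The curvature of the front drops out, and the sign is the one that makes \eqref{Stefan} well posed.
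\end{itemize}

Sections \ref{s:out} and \ref{s:in} contain the outer and inner expansions. They are matched and glued in Section \ref{s:match}, which proves Theorem \ref{th:app}. Theorems \ref{th:spec} and \ref{th:err} are proved in Sections \ref{s:spec} and \ref{s:err}. Two lemmas on ordinary differential equations are proved in the appendix.

\subsection*{Notations}
\begin{itemize}
\item $\curl A=\pa_1A_2-\pa_2A_1$ and $\curl^*u=(\pa_2u,-\pa_1u)$, so that $\curl\curl^*=-\Delta$. The outer normal of $\pa\Omega$ is $\bn$, and $\langle z\rangle=1+|z|$.
\item The positive constants $c,C$ and the exponent $N$ may change from line to line. They do not depend on $\ve$ or $t$. We write $X\simeq Y$ if $cY\le X\le CY$.
\item $L=|\log\ve|^2$. Thus $\ve L^N\to0$ for every $N$, and $e^{-cL}=O(\ve^\infty)$, meaning $O(\ve^j)$ for every $j$.
\item $\cS$ is the set of smooth real functions on $\R$ each of whose derivatives, including the function itself, grows at most polynomially as $z\to+\infty$ and is $O(e^{\alpha z})$ as $z\to-\infty$ for every $\alpha<\sqrt2\kappa$. It is closed under products, differentiation, multiplication by $z$, and $\int_{-\infty}^z$.
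\end{itemize}

\section{Outer expansion}\label{s:out}

\subsection{Formal outer expansion}
In $\Omega_t^-$ we use the exact solution $(\psi,A,\phi)=(1,0,0)$. In $\Omega_t^+$ we take $\psi=0$. The second equation in \eqref{GL} then says that the electric field is $\curl^*$ of the magnetic field, and its curl is the heat equation. We therefore expand only the magnetic field, as $H_o=\sum_{j\ge0}\ve^jH_j$ with $H_0=H$ and
\begin{equation}\label{out}
\pa_tH_j=\Delta H_j\ \text{ in }\Omega_t^+,\qquad H_j=0\ \text{ on }\pa\Omega\qquad(j\ge1).
\end{equation}

\subsection{The linearized Stefan problem}
Let $M=\Gamma_0$, and parametrize $\Gamma_t$ by $Y_0(\cdot,t):M\to\Gamma_t$ with $\pa_tY_0=-V\nu$. Under a displacement $\ell\nu$ of the curve, the first variation of $V$ is $-\pa_t\ell$ and that of $\nu$ is tangential. Since $H$ is constant along $\Gamma_t$, the linearized interface conditions are
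\begin{equation}\label{lin}
H_j+VH_c\,\ell_j=G_1,\qquad \pa_\nu H_j+(\pa_\nu^2H)\,\ell_j+H_c\,\pa_t\ell_j=G_2\qquad\text{on }\Gamma_t .
\end{equation}

\begin{lemma}\label{le:stefan}
For all smooth $G_1,G_2$ on $M\times[0,T]$, the problem \eqref{out}--\eqref{lin} has a solution $(H_j,\ell_j)$ which is smooth up to the boundary for $0\le t\le T$.
\end{lemma}

\begin{proof}
Use the first condition to eliminate $\ell_j$. The second becomes
\[
V^{-1}\pa_t^\circ H_j-\pa_\nu H_j+mH_j=G,
\]
where $\pa_t^\circ$ is the time derivative along $Y_0$, and $m,G$ are smooth. Extend the curves, $m$ and $G$ smoothly to $t\in[-t_0,T]$, in such a way that $V>0$ and $G=0$ near $t=-t_0$.

Pull the problem back to $\Omega_0^+$ by diffeomorphisms which follow $Y_0$ and fix a neighborhood of $\pa\Omega$. The outer normal of $\Omega_t^+$ on $\Gamma_t$ is $-\nu$, so the weak form is
\[
\mathfrak m_t(\pa_tu,\zeta)+\mathfrak a_t(u,\zeta)=\int_M\tilde G\zeta\qquad\text{for }\zeta\in H^1(\Omega_0^+),\ \zeta|_{\pa\Omega}=0 .
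\]
Because $V>0$, the form $\mathfrak m_t$ is a scalar product equivalent to that of $L^2(\Omega_0^+)\times L^2(M)$. The form $\mathfrak a_t$ is bounded on $H^1$ and satisfies $\mathfrak a_t(u,u)\ge c\|u\|_{H^1}^2-C\mathfrak m_t(u,u)$. Both forms are smooth in $t$.

The Galerkin approximations with $u(-t_0)=0$ vanish near $t=-t_0$. Differentiating $i$ times in $t$ and testing with $\pa_t^iu$, we bound $\pa_t^iu$ in $L^2_tH^1$ by induction on $i$. Hence there is a solution $u\in C^\infty_tH^1$. If $u\in C^\infty_tH^l$ with $l\ge1$, then $u$ solves an elliptic equation with source in $C_t^\infty H^{l-1}$ and conormal derivative in $C_t^\infty H^{l-1/2}(M)$. Therefore $u\in C^\infty_tH^{l+1}$, and $u$ is smooth.
\end{proof}

\section{Inner expansion}\label{s:in}

In this section $\Sigma_t$ is any smooth family of closed curves close to $\Gamma_t$, parametrized by $Y(\cdot,t):M\to\Sigma_t$. The symbols $\nu$ and $V$ refer to $\Sigma_t$. Let $\tau$ be the unit tangent for which $(\nu,\tau)$ is positively oriented, and let $\pa_s$ be the arclength derivative. Define the curvature $k$ by $\pa_s\nu=k\tau$.

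Let $r$ be the signed distance to $\Sigma_t$, positive on the normal side, and put $z=r/\ve$. Near $\Sigma_t$ we write $x=Y(y,t)+\ve z\,\nu(y,t)$ and $J=1+\ve kz$. Then $\pa_tr=V$, and
\begin{gather*}
\ve\nabla=\nu\,\pa_z+\ve\tau J^{-1}\pa_s,\qquad \ve^2\pa_t=\ve V\pa_z+\ve^2\pa_t^\top,\\
\ve^2\Delta=\pa_z^2+\ve kJ^{-1}\pa_z+\ve^2(J^{-1}\pa_s)^2 .
\end{gather*}
Here $\pa_t^\top$ is a first-order operator in $(y,t)$ whose coefficients are smooth in $(r,y,t)$.

We work in the gauge where $\psi=\rho$ is positive, and write $A=a\tau+\beta\nu$. The system \eqref{GL} becomes
\begin{align}
&\gamma\ve^2\pa_t\rho-\ve^2\Delta\rho+|A|^2\rho+\kappa^2(\rho^2-1)\rho=0,\label{in1}\\
&\ve\dv(\rho^2A)=\gamma\rho^2\phi,\label{in2}\\
&\ve^2\pa_tA-\ve\nabla\phi+\ve\curl^*B+\rho^2A=0,\qquad B=\ve\curl A.\label{in3}
\end{align}
In the coordinates above,
\begin{gather*}
B=\pa_za+\ve J^{-1}(ka-\pa_s\beta),\qquad \ve\curl^*B=\ve J^{-1}(\pa_sB)\,\nu-(\pa_zB)\,\tau,\\
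\ve\dv(\rho^2A)=\pa_z(\rho^2\beta)+\ve J^{-1}\big(k\rho^2\beta+\pa_s(\rho^2a)\big).
\end{gather*}

\subsection{The leading order system}
To leading order $\beta=\phi=0$, and $(\rho,a)=\bu=(f,Q)$ solves
\begin{equation}\label{prof}
f''=Q^2f+\kappa^2(f^2-1)f,\qquad Q''=f^2Q .
\end{equation}
This is $\bu''=DF(\bu)$ for $F(f,Q)=\frac12f^2Q^2+\frac{\kappa^2}4(1-f^2)^2$. By \cite{CHMO}, the system \eqref{prof} has a solution on $\R$ with
\[
f>0,\quad Q>0,\quad (f,Q)(-\infty)=(1,0),\quad (f,Q')(+\infty)=(0,H_c).
\]
We fix one such solution and put $W=(f')^2-f^2Q^2$.

\begin{lemma}\label{le:prof}
We have $0<f<1$, $0<Q'<H_c$, and
\begin{gather}
f'<-fQ,\qquad W\simeq f^2(1-f)^2,\label{Wpos}\\
|f'|+fQ\le C\langle z\rangle W^{1/2},\qquad |f''|+fQ'\le C\langle z\rangle^2W^{1/2}.\label{Wdom}
\end{gather}
The functions $1-f$, $Q$ and $f'/f$ belong to $\cS$.
\end{lemma}

The proof is in Appendix \ref{A:prof}. Since $Q$ grows linearly at $+\infty$, the first inequality in \eqref{Wpos} gives
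\begin{equation}\label{gauss}
f(z)\le Ce^{-cz^2},\qquad\int_z^\infty\zeta^Nf^j(\zeta)\ud\zeta\le Cz^Nf^j(z)\qquad(z\ge1,\ j=1,2).
\end{equation}

\subsection{The analysis of the linearized system}
The linearization of \eqref{prof} is $\cL=-\pa_z^2+D^2F(\bu)$, where
\[
F_{ff}=Q^2+\kappa^2(3f^2-1),\qquad F_{fQ}=2fQ,\qquad F_{QQ}=f^2 .
\]
Differentiation of \eqref{prof} gives
\begin{equation}\label{ker}
\cL\bu'=0,\qquad\cL\bu''=-D^3F(\bu)[\bu',\bu'] .
\end{equation}
The following identity uses the factorization by the derivative of the profile, as in \cite{DW}.

\begin{lemma}\label{le:key}
Let $g=\xi f'$, $\lambda=\xi f^2Q$ and $\mathcal B=f'f''-Q'Q''$. Then
\begin{equation}\label{key}
(g')^2+F_{ff}\,g^2-\lambda^2-\Big(2Qg-\frac{\lambda'}{f}\Big)^2=W(\xi')^2+(\mathcal B\xi^2)' .
\end{equation}
\end{lemma}

\begin{proof}
We have $2Qg-\lambda'/f=-f(Q\xi'+Q'\xi)$ and $\lambda=\xi Q''$. The left side of \eqref{key} is therefore
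\[
W(\xi')^2+2\mathcal B\,\xi\xi'+\big((f'')^2+F_{ff}(f')^2-(Q'')^2-f^2(Q')^2\big)\xi^2 .
\]
By \eqref{ker}, $f'''=F_{ff}f'+2fQQ'$ and $Q'''=2fQf'+f^2Q'$. Hence the coefficient of $\xi^2$ is $\mathcal B'$.
\end{proof}

\begin{lemma}\label{le:ode}
For all $G_1,\dots,G_4\in\cS$ there are $b,a,\beta,\phi\in\cS$ such that
\begin{gather}
\cL(fb,a)=(fG_1,G_2),\label{ode1}\\
(f^2\beta)'-\gamma f^2\phi=f^2G_3,\qquad\phi'-f^2\beta=G_4 .\label{ode2}
\end{gather}
\end{lemma}

The proof is in Appendix \ref{A:ode}. There is no solvability condition, because $a$ is allowed to grow on the normal side.

\subsection{Deriving equations for the higher order terms}
We seek formal solutions of the form
\begin{equation}\label{inexp}
\rho=f\Big(1+\sum_{j\ge1}\ve^jb_j\Big),\quad a=Q+\sum_{j\ge1}\ve^ja_j,\quad(\beta,\phi)=\sum_{j\ge1}\ve^j(\beta_j,\phi_j).
\end{equation}
Call a function of $(z,y,t)$ \emph{admissible} if it is a finite sum of products of an element of $\cS$ with a smooth function of finitely many derivatives of $Y$.

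Insert \eqref{inexp} into \eqref{in1}--\eqref{in3}, and expand the geometric coefficients in powers of $r=\ve z$. At order $\ve^j$, equation \eqref{in1} and the $\tau$-component of \eqref{in3} give \eqref{ode1} for $(b_j,a_j)$. Equation \eqref{in2} and the $\nu$-component of \eqref{in3} give \eqref{ode2} for $(\beta_j,\phi_j)$. The functions $G_1,\dots,G_4$ involve only terms of index less than $j$. They are admissible if those terms are, since $1-f$, $Q$ and $f'/f$ lie in $\cS$. Applying Lemma \ref{le:ode} to each product, we obtain admissible coefficients for all $j$.

The leading terms do not depend on $(y,t)$. Hence $G_3=G_4=0$ for $j=1$, and with $\bu_1=(fb_1,a_1)$ we may take
\begin{equation}\label{first}
\cL\bu_1=\big((k-\gamma V)f',\ (k-V)Q'\big),\qquad\beta_1=\phi_1=0 .
\end{equation}

\subsection{Deriving the boundary conditions for the outer expansion}
Write $B=\sum_j\ve^jB_j$ for the magnetic field of \eqref{inexp}.

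\begin{lemma}\label{le:tail}
There are polynomials $B_j^+$ in $z$ such that $B_j-B_j^+$ and its derivatives decay faster than any exponential as $z\to+\infty$. The series $B^+=\sum_j\ve^jB_j^+$ is a formal solution of the heat equation, and
\[
B^+|_{z=0}=H_c+\ve\mathcal D_1[Y],\qquad\ve^{-1}\pa_zB^+|_{z=0}=VH_c+\ve\mathcal D_2[Y].
\]
Here $\mathcal D_1[Y]$ and $\mathcal D_2[Y]$ are formal power series in $\ve$ whose coefficients are smooth functions of finitely many derivatives of $Y$.
\end{lemma}

\begin{proof}
The curl of \eqref{in3} is $\ve^2(\pa_t-\Delta)B=-\ve\curl(\rho^2A)$. Each coefficient on the right is $f^2$ times a function of polynomial growth. At order $\ve^j$, this equation expresses $\pa_z^2B_j$ through the $B_i$ with $i<j$, up to a term with Gaussian decay. Induction gives the polynomials and the equation for $B^+$.

Since $B_0=Q'$, we have $B_0^+=H_c$. The $\tau$-component of \eqref{in3} at order $\ve$ shows that $\pa_zB_1-VQ'$ decays, so $\pa_zB_1^+=VH_c$.
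\end{proof}

\section{Solving the systems for the outer and inner expansions}\label{s:match}

\subsection{Solving for $(H_j,\ell_j)$}
Let $\Sigma_t$ be the normal graph over $\Gamma_t$ of $\ell=\sum_{j\ge1}\ve^j\ell_j$. We require
\begin{equation}\label{match}
H_o=H_c+\ve\mathcal D_1[Y],\qquad\pa_\nu H_o=VH_c+\ve\mathcal D_2[Y]\qquad\text{on }\Sigma_t,
\end{equation}
where the traces are understood through Taylor expansion in $\ell$. At order $\ve^0$ these are the conditions in \eqref{Stefan}. At order $\ve^j$ they are \eqref{lin}, with right sides determined by the terms of index less than $j$. Lemma \ref{le:stefan} yields all $(H_j,\ell_j)$ by induction.

Now expand $H_o$ in powers of $r=\ve z$. The result and $B^+$ are both formal series in $\ve$ with coefficients polynomial in $z$. Both solve the heat equation, which at order $\ve^j$ determines the second $z$-derivative of the $j$-th coefficient from the earlier ones. By \eqref{match} they have the same Cauchy data at $z=0$. Hence the two series coincide.

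\subsection{Constructing approximate solutions}
Truncate $\ell$ and $H_o$ after the power $\ve^{K+2}$, and extend $H_o$ smoothly across $\Gamma_t$. From now on $\Sigma_t$ is the resulting curve. It is smooth uniformly in $\ve$, it lies within $O(\ve)$ of $\Gamma_t$, and $V\ge c>0$ on it.

Form \eqref{inexp} for this curve and truncate it after $\ve^{K+2}$. Multiply $\rho-1$, $a$, $\beta$ and $\phi$ by a smooth function of $z/L$ which vanishes for $z\le-L$ and equals $1$ for $z\ge-L/2$. This changes them by $O(\ve^\infty)$. We obtain functions $(\rho,A_I,\phi_I)$ on $\{z\le5L\}$ with
\begin{equation}\label{deep}
(\rho,A_I,\phi_I)=(1,0,0)\qquad\text{for }z\le-L .
\end{equation}
By \eqref{first}, for $|z|\le5L$,
\begin{equation}\label{shape}
\begin{gathered}
\rho=f\big(1+\ve b_1+O(\ve^2L^N)\big),\qquad a=Q+\ve a_1+O(\ve^2L^N),\\
|\beta|+|\phi_I|=O(\ve^2L^N).
\end{gathered}
\end{equation}
The remainders in \eqref{in1} divided by $\rho$, in \eqref{in2} divided by $\rho^2$, and in \eqref{in3} are $O(\ve^{K+3}L^N)$. The same holds for their derivatives in $(z,y,t)$.

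Put $B_I=\ve\curl A_I$ and $E_I=\nabla\phi_I-\ve\pa_tA_I$, so that $\pa_tB_I+\curl E_I=0$. By the matching above, \eqref{in3} and \eqref{gauss},
\begin{equation}\label{overlap}
B_I-H_o=O(\ve^{K+2}),\qquad E_I-\curl^*H_o=O(\ve^{K+1})\qquad\text{for }L\le z\le5L,
\end{equation}
again together with derivatives in $(z,y,t)$.

We glue the fields first and recover the potentials afterwards. Let $\zeta_j=\zeta(z/L-j)$, where $0\le\zeta\le1$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Define
\[
\hat B=\zeta_4B_I+(1-\zeta_4)H_o,\qquad\hat E=\zeta_4E_I+(1-\zeta_4)\curl^*H_o .
\]
By \eqref{overlap}, the defect $\pa_t\hat B+\curl\hat E$ is $O(\ve^{K-1})$ in $C^1(\overline\Omega)$. It is supported in $\{4L\le z\le5L\}$. Let $-\Delta w_0=\hat B(\cdot,0)$ in $\Omega$ with $w_0=0$ on $\pa\Omega$, and set
\[
A^K(\cdot,t)=\ve^{-1}\Big(\curl^*w_0-\int_0^t\hat E(\cdot,t')\ud t'\Big).
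\]
Then $\ve\curl A^K=\hat B+O(\ve^{K-1})$ in $C^1$, with no error near $\pa\Omega$. Since $w_0$ and $H_o$ are constant along $\pa\Omega$, we also have $A^K\cdot\bn=0$ there.

The sets $U_t=\{z<4L\}$ decrease in $t$ because $V>0$. The components of $U_0$ are simply connected, so $A^K(\cdot,0)=A_I(\cdot,0)+\ve\nabla\chi_0$ on $U_0$ for some smooth $\chi_0$. For $x\in U_t$ put $\chi=\chi_0-\ve^{-2}\int_0^t\phi_I\ud t'$. Then
\begin{equation}\label{gauge}
A^K=A_I+\ve\nabla\chi,\qquad0=\phi_I+\ve^2\pa_t\chi\qquad\text{on }U_t .
\end{equation}
Define $\psi^K=\zeta_2\,\rho\,e^{i\chi}$ on $U_t$, and $\psi^K=0$ elsewhere.

On $U_t$, the triple $(\psi^K,A^K,0)$ is a gauge transform of $(\zeta_2\rho,A_I,\phi_I)$. By \eqref{gauss}, the factor $\zeta_2$ produces errors of size $O(\ve^\infty)$. Outside $U_t$ the first equation of \eqref{GL} holds exactly. The remainder in the second is $\ve(\curl^*\hat B-\hat E)+O(\ve^K)$, which is $O(\ve^K)$ by \eqref{overlap}. The conditions \eqref{BC} hold by construction.

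Finally, $|\rho-1|+|B_I|\le Ce^{\alpha z}$ for $z\le0$. For $0\le z\le5L$, Lemma \ref{le:tail} and the matching give $\rho+|B_I-H_o|\le C(e^{-\alpha z}+\ve)$. Since $H_o=H+O(\ve)$, we obtain \eqref{app:lim}. This proves Theorem \ref{th:app}. The construction also gives
\begin{equation}\label{bounds}
|\psi^K|+|D_{A^K}\psi^K|\le C\ \text{ in }\Omega,\qquad|\psi^K|+|D_{A^K}\psi^K|=O(\ve^\infty)\ \text{ for }z\ge L .
\end{equation}

\section{Spectral lower bound estimate for the linearized operator}\label{s:spec}

Fix $t$, and write $D=D_{A^K}$ and $w=(\varphi,q)$. By density we may assume that $w$ is smooth. From \eqref{Hess} and \eqref{bounds},
\begin{equation}\label{Garding}
\cH(w)\ge\tfrac12\|D\varphi\|^2+\|\ve\curl q\|^2-C\|w\|^2 .
\end{equation}

\subsection{Reduction to perturbations supported in $\{z\le2L\}$}

\begin{lemma}\label{le:normal}
If $\varphi\in H^1(\Omega)$ vanishes on $\{z<L\}$, then $\|D\varphi\|^2\ge(\kappa^2+c)\|\varphi\|^2$.
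\end{lemma}

\begin{proof}
This is the localization argument of \cite{HM}; see also \cite{FH}. Take a partition of unity $\sum_j\theta_j^2=1$ by functions supported in discs of radius $\ve^{3/4}$, with $\sum_j|\nabla\theta_j|^2\le C\ve^{-3/2}$. Then
\[
\|D\varphi\|^2\ge\sum_j\|D(\theta_j\varphi)\|^2-C\ve^{1/2}\|\varphi\|^2 .
\]
Let $\varphi_j=\theta_j\varphi$. If the disc does not meet $\pa\Omega$, we use the standard inequality $\|D\varphi_j\|^2\ge\int\ve\curl A^K\,|\varphi_j|^2$. On $\{z\ge L\}$ we have $\ve\curl A^K\ge\kappa^2+c$, by \eqref{app:lim} and \eqref{ass}.

If the disc meets $\pa\Omega$, flatten the boundary. In the new coordinates the metric is Euclidean and the field equals $h$, both up to $O(\ve^{3/4})$. In a suitable gauge, $A^K$ therefore differs from a potential of the constant field $h$ by $O(\ve^{1/2})$. The definition of $\Theta_0$ gives $\|D\varphi_j\|\ge(\sqrt{\Theta_0h}-C\ve^{1/2})\|\varphi_j\|$, and $\Theta_0h>\kappa^2$ by \eqref{ass}.
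\end{proof}

Let $\mu>0$ be a small constant. Define $\vartheta=0$ for $z\le L$, $\vartheta=\pi/2$ for $z\ge2L$, and
\[
\vartheta(z)=\frac\pi2\,\frac{e^{\mu(z-L)}-1}{e^{\mu L}-1}\qquad\text{for }L\le z\le2L .
\]
Put $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$. Then
\begin{equation}\label{IMS}
(\chi_1')^2+(\chi_2')^2=(\vartheta')^2\le C\mu^2\chi_2^2+O(\ve^\infty),
\end{equation}
with $C$ independent of $\mu$. We localize $\varphi$ and leave $q$ unchanged. The part of \eqref{Hess} that is quadratic in $\varphi$ satisfies
\[
\cH(\varphi,0)=\cH(\chi_1\varphi,0)+\cH(\chi_2\varphi,0)-\|\vartheta'\varphi\|^2 .
\]
By Lemma \ref{le:normal}, $\cH(\chi_2\varphi,0)\ge c\|\chi_2\varphi\|^2$. For small $\mu$ this absorbs the first term on the right of \eqref{IMS}.

Each term that couples $(1-\chi_1)\varphi$ to $q$ contains $\psi^K$ or $D\psi^K$ on $\{z\ge L\}$. So \eqref{bounds} yields
\[
\cH(\varphi,q)\ge\cH(\chi_1\varphi,q)-O(\ve^\infty)\big(\|D\varphi\|^2+\|w\|^2\big).
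\]
The last term is controlled by \eqref{Garding}. It therefore suffices to prove Theorem \ref{th:spec} for Lipschitz $\varphi$ supported in $\{z\le2L\}$. By \eqref{gauge} and gauge invariance, we may then take the background on $U_t$ to be $(\zeta_2\rho,A_I)$. On the support of $\varphi$ we have $\zeta_2=1$ and $\rho>0$.

\subsection{Estimate for the angular part}
Write $\varphi=g+ip$ with $g,p$ real. For small real $\eta$ we have $\rho+\eta\varphi=\rho_\eta e^{i\theta_\eta}$, where
\[
\rho_\eta=\rho+\eta g+\frac{\eta^2p^2}{2\rho}+O(\eta^3),\qquad\theta_\eta=\eta\frac p\rho-\eta^2\frac{gp}{\rho^2}+O(\eta^3).
\]
The energy densities of $(\rho+\eta\varphi,A_I+\eta q)$ and $(\rho_\eta,A_I+\eta q-\ve\nabla\theta_\eta)$ agree. Differentiating twice at $\eta=0$ and integrating by parts, we find
\begin{equation}\label{polar}
\cH(\varphi,q)=\cH(g,\tilde q)+\int_\Omega Pp^2\ud x-2\int_\Omega\frac{\ve\dv(\rho^2A_I)}{\rho^2}\,gp\ud x,
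\end{equation}
where
\[
\tilde q=q-\ve\nabla\Big(\frac p\rho\Big),\qquad P=-\frac{\ve^2\Delta\rho}{\rho}+|A_I|^2+\kappa^2(\rho^2-1).
\]
Note that $\tilde q\in L^2$ and $\curl\tilde q=\curl q$.

By \eqref{in1} and \eqref{inexp},
\[
P=-\gamma\ve^2\pa_t\log\rho+O(\ve^K)=\gamma\ve V\,\frac{|f'|}{f}+P_1\qquad\text{for }-L\le z\le2L .
\]
Here $P_1=O(\ve^2)$ for $z\le0$, and $P_1=O(\ve^2L^N)$ for $z\ge0$. For $z\ge0$ we have $|f'|/f\ge Q(0)>0$, and $P=0$ for $z\le-L$. Since $V\ge c$, it follows that $P\ge-C\ve^2$.

By \eqref{in2} and \eqref{shape}, the coefficient of $gp$ in \eqref{polar} is $O(\ve^2L^N)$. Therefore
\[
\cH(\varphi,q)\ge\cH(g,\tilde q)-C\ve^2\|p\|^2-C\ve^2L^N\|g\|^2 .
\]
Theorem \ref{th:spec} thus follows from the next estimate.

\begin{proposition}\label{pr:real}
If $g$ is real, Lipschitz and supported in $\{z\le2L\}$, and if $\tilde q$ and $\curl\tilde q$ belong to $L^2(\Omega)$, then $\cH(g,\tilde q)\ge c\ve\|g\|^2$.
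\end{proposition}

\subsection{Estimate for the cross term}
For real $g$, formula \eqref{Hess} reads
\begin{equation}\label{Hreal}
\begin{aligned}
\cH(g,\tilde q)=\int_\Omega\Big\{&\ve^2|\nabla g|^2+\big(|A_I|^2+\kappa^2(3\rho^2-1)\big)g^2\\
&+4\rho g\,A_I\cdot\tilde q+|\psi^K|^2|\tilde q|^2+(\ve\curl\tilde q)^2\Big\}\ud x .
\end{aligned}
\end{equation}
By \eqref{deep}, for $z\le-L$ the cross term vanishes and the coefficient of $g^2$ is $2\kappa^2$. With the reflected partition $\tilde\chi_j(z)=\chi_j(-z)$ and \eqref{IMS}, we get for small $\mu$
\[
\cH(g,\tilde q)\ge\cH(\tilde\chi_1g,\tilde q)+\kappa^2\|\tilde\chi_2g\|^2-O(\ve^\infty)\|g\|^2 .
\]
So we may assume that $g$ is supported in $\{|z|\le2L\}$.

Define $\xi=g/f'$ and $\lambda=\xi f^2Q$. We use $(\ve\curl\tilde q)^2\ge2\lambda\,\ve\curl\tilde q-\lambda^2$, integrate the first term by parts, and complete the square in $\tilde q$. The second line of \eqref{Hreal} is then bounded from below by
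\[
-\int_\Omega\Big\{\lambda^2+\Big|2gA_I+\frac{\ve\curl^*\lambda}{\rho}\Big|^2\Big\}\ud x .
\]

The $\tau$-component of the vector in this integral is $2ag-\pa_z\lambda/\rho$. Its $\nu$-component is $2\beta g+\varsigma\,\ve J^{-1}\pa_sg$, where $\varsigma=f^2Q/(f'\rho)$. By \eqref{Wpos}, \eqref{Wdom} and \eqref{shape},
\[
1-\varsigma^2=\frac{W}{(f')^2}+O(\ve L^N)\ge cL^{-2}.
\]
The elementary inequality $(u+\varsigma v)^2\le v^2+u^2/(1-\varsigma^2)$ now gives
\[
\big(2\beta g+\varsigma\,\ve J^{-1}\pa_sg\big)^2\le(\ve J^{-1}\pa_sg)^2+C\ve^4L^Ng^2 .
\]
The first term on the right is the tangential part of $\ve^2|\nabla g|^2$. Since $\mathrm dx=\ve J\ud z\ud s$, we arrive at
\begin{equation}\label{red}
\cH(g,\tilde q)\ge\ve\int_{\Sigma_t}\mathcal Q(g)\ud s-C\ve^4L^N\|g\|^2 .
\end{equation}
Here, with primes denoting $\pa_z$ and $I=[-2L,2L]$,
\[
\mathcal Q(g)=\int_I\Big\{(g')^2+\big(a^2+\kappa^2(3\rho^2-1)\big)g^2-\lambda^2-\Big(2ag-\frac{\lambda'}{\rho}\Big)^2\Big\}(1+\ve kz)\ud z .
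\]
The problem is now a scalar inequality on each normal segment.

\subsection{Estimate for the correction terms}

\begin{lemma}\label{le:1d}
For every $g\in H_0^1(I)$ we have $\mathcal Q(g)\ge c\ve\int_Ig^2\ud z$, uniformly on $\Sigma_t$.
\end{lemma}

\begin{proof}
\emph{Step 1: expansion.} By \eqref{Wdom},
\[
|g|+|\lambda|\le CL^NW^{1/2}|\xi|,\qquad|g'|+|\lambda'|/f\le CL^NW^{1/2}(|\xi|+|\xi'|).
\]
By \eqref{shape},
\[
2ag-\frac{\lambda'}\rho=-f(Q\xi'+Q'\xi)+\ve\Big(2a_1g+b_1\frac{\lambda'}f\Big)+O(\ve^2L^N)\,W^{1/2}(|\xi|+|\xi'|).
\]
Put $X^2=\int_IW(\xi')^2\ud z$. By Lemma \ref{le:key}, the terms of order $\ve^0$ in $\mathcal Q(g)$ integrate to $X^2$. Collecting the other terms, we obtain
\begin{equation}\label{Qexp}
\begin{aligned}
\mathcal Q(g)={}&X^2+\ve\int_I\mathcal C\,\xi^2\ud z+O(\ve L^N)\int_IW\big((\xi')^2+|\xi\xi'|\big)\ud z\\
&+O(\ve^2L^N)\int_IW\xi^2\ud z,
\end{aligned}
\end{equation}
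where, with $f_1=fb_1$,
\begin{align*}
\mathcal C&=kz\,\mathcal B'+(2Qa_1+6\kappa^2ff_1)(f')^2+4(f_1Q+fa_1)f'Q'+2ff_1(Q')^2\\
&=kz\,\mathcal B'+D^3F(\bu)[\bu_1,\bu',\bu'] .
\end{align*}
By \eqref{Wdom}, $|\mathcal C|\le C\langle z\rangle^NW$.

\emph{Step 2: the mean of $\mathcal C$.} We have $\int_\R f'f''\ud z=0$ and $\int_\R Q'Q''\ud z=\frac12H_c^2$. Hence
\[
\int_\R kz\,\mathcal B'\ud z=-k\int_\R\mathcal B\ud z=\tfrac12kH_c^2 .
\]
The vector $\bu''$ decays exponentially at both ends, and $\bu_1$ grows at most polynomially. So \eqref{ker} and \eqref{first} give
\[
\int_\R D^3F(\bu)[\bu_1,\bu',\bu']\ud z=-\int_\R\bu''\cdot\cL\bu_1\ud z=-\tfrac12(k-V)H_c^2 .
\]
The curvature cancels in the sum, and
\begin{equation}\label{mean}
\int_I\mathcal C\ud z=\tfrac12VH_c^2+O(\ve^\infty)\ge c>0 .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{Wpos}, $W\simeq f^2$ for $z\ge0$ and $W\simeq(1-f)^2$ for $z\le0$. As $f$ is decreasing, $W(z)\le CW(z_1)$ whenever $z_1$ lies between $0$ and $z$. With $\xi_0=\xi(0)$, the Cauchy--Schwarz inequality gives
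\[
W(z)\,|\xi(z)-\xi_0|^2\le W(z)\,\Big|\int_0^z\frac{\mathrm dz_1}{W(z_1)}\Big|\,X^2\le CLX^2\qquad(z\in I).
\]
Insert $\xi=\xi_0+(\xi-\xi_0)$ into \eqref{Qexp}, and use \eqref{mean}. For small $\ve$,
\[
\mathcal Q(g)\ge X^2+c\ve\xi_0^2-C\ve L^N\big(X^2+|\xi_0|X\big)-C\ve^2L^N\xi_0^2\ge\tfrac12X^2+\tfrac c2\ve\xi_0^2 .
\]
On the other hand, \eqref{Wdom} gives $\int_Ig^2\ud z\le C\xi_0^2+CL^NX^2$. The lemma follows.
\end{proof}

Lemma \ref{le:1d} and \eqref{red} prove Proposition \ref{pr:real}, and with it Theorem \ref{th:spec}.

\section{Uniform error estimate}\label{s:err}

We first fix the gauge. We use a parabolic version of the background gauge that is customary in the stability theory of vortices; see \cite{GS}. Consider
\[
\ve^2(\pa_t-\Delta)\chi=\ve\dv(A^\ve-A^K)-\phi^\ve-\gamma\im\big(\overline{\psi^K}\psi^\ve e^{i\chi}\big),
\]
with $\pa_\bn\chi=0$ on $\pa\Omega$ and $\chi(\cdot,0)=0$. The nonlinear term is continuous in $\chi$ and bounded by $C|\psi^\ve|$. Schauder's fixed point theorem gives a solution $\chi\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$.

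Apply the gauge transformation $\chi$, and keep the same notation for the transformed solution. The initial data are unchanged. The error $w=(\varphi,q)=(\psi^\ve-\psi^K,A^\ve-A^K)$ now satisfies
\begin{equation}\label{fix}
\phi^\ve=\ve\dv q-\gamma\im\big(\overline{\psi^K}\varphi\big)\ \text{ in }\Omega,\qquad q\cdot\bn=0\ \text{ on }\pa\Omega .
\end{equation}
Moreover $w\in L^2(0,T;H^1)$, and $\pa_tw$ is square integrable in time with values in the dual of $\{w\in H^1:q\cdot\bn=0\}$. So $w$ is an admissible test function.

Subtract the equations for $(\psi^K,A^K)$ from \eqref{GL}, and test with $w$. Since $\re(i\psi^\ve\bar\varphi)=\im(\overline{\psi^K}\varphi)$, the terms containing $\phi^\ve$ add up to $\|\phi^\ve\|^2$ by \eqref{fix}. The functional $\cG$ is a polynomial of degree four, and we obtain
\begin{equation}\label{energy}
\frac{\ve^2}2\frac{\mathrm d}{\mathrm dt}\big(\gamma\|\varphi\|^2+\|q\|^2\big)+\|\phi^\ve\|^2+\cH(w)+3\cG_3+4\cG_4\le C\ve^K\|w\| .
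\end{equation}
Here, with $D=D_{A^K}$, the cubic and quartic parts of $\cG(\psi^K+\varphi,A^K+q)$ are
\begin{align*}
\cG_3&=\int_\Omega\Big\{-\re\big(i\varphi\,q\cdot\overline{(D\varphi-iq\psi^K)}\big)+\kappa^2\re\big(\overline{\psi^K}\varphi\big)|\varphi|^2\Big\}\ud x,\\
\cG_4&=\int_\Omega\Big\{\frac12|q|^2|\varphi|^2+\frac{\kappa^2}4|\varphi|^4\Big\}\ud x\ge0 .
\end{align*}

Put $Z^2=\|D\varphi\|^2+\|\ve\nabla q\|^2+\|w\|^2$. Since $q\cdot\bn=0$, we have $\|\nabla q\|\le C(\|\curl q\|+\|\dv q\|+\|q\|)$. Together with \eqref{Garding} and \eqref{fix}, this gives
\[
\|\phi^\ve\|^2+\cH(w)\ge cZ^2-C\|w\|^2 .
\]
Multiply this by $\ve^2$, and add $1-\ve^2$ times the inequality of Theorem \ref{th:spec}. We get
\[
\|\phi^\ve\|^2+\cH(w)\ge c\ve^2Z^2-C\ve^2\|w\|^2 .
\]
The diamagnetic inequality $\ve|\nabla|\varphi||\le|D\varphi|$ and Ladyzhenskaya's inequality give $\|w\|_{L^4}^2\le C\ve^{-1}\|w\|Z$. Hence
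\[
|\cG_3|\le C\|w\|_{L^4}^2Z\le C\ve^{-1}\|w\|Z^2 .
\]
Dividing \eqref{energy} by $\ve^2$, we conclude that
\[
\frac{\mathrm d}{\mathrm dt}\big(\gamma\|\varphi\|^2+\|q\|^2\big)+\big(2c_1-C_1\ve^{-3}\|w\|\big)Z^2\le C\|w\|^2+C\ve^{2K-4}
\]
for some $c_1,C_1>0$.

As long as $\|w\|\le c_1\ve^3/C_1$, Gronwall's lemma gives \eqref{err} up to that time. Since $K\ge6$, the right side of \eqref{err} is at most $C(c_0^2+\ve^2)\ve^6$. If $c_0$ and $\ve_0$ are small, the threshold $c_1\ve^3/C_1$ is therefore never reached, and \eqref{err} holds on $[0,T]$. The estimate \eqref{conv} follows from \eqref{err} and \eqref{app:lim}. This proves Theorem \ref{th:err}.

\appendix
\section{Proofs for the inner expansion}

\subsection{The proof of Lemma \ref{le:prof}}\label{A:prof}
The maximum principle gives $f<1$. Since $Q''>0$ and $Q(-\infty)=0$, we have $0<Q'<H_c$. The equilibrium $(1,0)$ of \eqref{prof} is hyperbolic, with exponents $\sqrt2\kappa$ and $1$. So $1-f$ and its derivatives are $O(e^{\alpha z})$ at $-\infty$ for every $\alpha<\sqrt2\kappa$. Likewise $Q$ and its derivatives are $O(e^{\alpha z})$ for every $\alpha<1$.

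\emph{Positivity of $W$.} Put
\[
S=-f'-fQ,\qquad R=Q'-\kappa^2(1-f^2).
\]
From \eqref{prof},
\[
S'=QS-fR,\qquad R'=(1-2\kappa^2)f^2Q-2\kappa^2fS .
\]
Write $S=\omega u$ with $\omega=\exp\int_{-\infty}^zQ$. Then $R=-\omega u'/f$, and
\[
-\Big(\frac\omega fu'\Big)'+2\kappa^2f\omega u=(1-2\kappa^2)f^2Q>0 .
\]
We have $S(-\infty)=0$, and $S$ grows at most polynomially at $+\infty$. Hence $u(\pm\infty)=0$, and the maximum principle gives $u>0$. Thus $f'<-fQ$ and $W>0$. The bounds \eqref{gauss} follow.

\emph{The end $z\to+\infty$.} The first integral of \eqref{prof} gives
\begin{equation}\label{Wint}
W=H_c^2(1-f^2)^2-(Q')^2,\qquad W'=2\kappa^2(1-f^2)f|f'|-2Q'f^2Q .
\end{equation}
Since $W(+\infty)=0$ and $fQ<|f'|$, we obtain
\[
W(z)\le2H_c\int_z^\infty f|f'|=H_cf^2(z).
\]
Thus $f^2Q^2<(f')^2\le f^2(Q^2+H_c)$, and $fQ/|f'|\to1$ as $z\to+\infty$. By l'H\^opital's rule and \eqref{Wint}, $W/f^2\to H_c-\kappa^2$. This limit is positive because $\kappa<1/\sqrt2$.

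\emph{The end $z\to-\infty$.} By \eqref{prof}, $(1-f)''\le2\kappa^2(1-f)$. Comparison gives $1-f\ge ce^{\sqrt2\kappa z}$ for $z\le0$. Since $\sqrt2\kappa<1$, both $Q$ and $Q'$ are $o(1-f)$ as $z\to-\infty$. By \eqref{Wint}, $W\simeq(1-f)^2$ near $-\infty$.

This proves \eqref{Wpos}. We have also shown that $Q\le C\langle z\rangle(1-f)$ and $Q'\le C(1-f)$ on $\R$. These bounds, $(f')^2=W+f^2Q^2$ and \eqref{prof} give \eqref{Wdom}. Finally $|f'/f|\le C\langle z\rangle$, and the derivatives of $f'/f$ are bounded inductively through
\[
(f'/f)'=Q^2+\kappa^2(f^2-1)-(f'/f)^2 .
\]
Hence $1-f$, $Q$ and $f'/f$ belong to $\cS$. \qed

\subsection{The proof of Lemma \ref{le:ode}}\label{A:ode}
\emph{Step 1: the kernel of $\cL$.} Let $\mathcal X$ be the Hilbert space of pairs $(g,a)$ with
\[
\|(g,a)\|_{\mathcal X}^2=\int_\R\Big\{(g')^2+(Q^2+2\kappa^2)g^2+(a')^2+f^2a^2\Big\}\ud z<\infty .
\]
Note that $|a(z)|\le C\langle z\rangle^{1/2}\|(g,a)\|_{\mathcal X}$. The quadratic form of $\cL$ is
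\[
\mathfrak b(g,a)=\|(g,a)\|_{\mathcal X}^2+\int_\R\big\{3\kappa^2(f^2-1)g^2+4fQga\big\}\ud z .
\]
The last integral is a compact form on $\mathcal X$, because $(1-f^2)/(Q^2+2\kappa^2)\to0$ and $fQ$ decays exponentially at both ends. So the Fredholm alternative applies.

Let $g=\xi f'$ have compact support, and let $\lambda=\xi f^2Q$. Use $(a')^2\ge2\lambda a'-\lambda^2$, integrate by parts, and complete the square in $a$. Lemma \ref{le:key} gives
\[
\mathfrak b(g,a)\ge\int_\R W(\xi')^2\ud z .
\]
By truncation and Fatou's lemma, this holds on all of $\mathcal X$. If $(g,a)$ is in the kernel, then $\xi$ is constant. After subtracting $\xi\bu'$ we have $g=0$, and then $\mathfrak b(0,a)=0$ forces $a=0$. Hence the kernel is spanned by $\bu'$.

\emph{Step 2: solving \eqref{ode1}.} Subtracting $(0,a_*)$, where $a_*\in\cS$ and $-a_*''=G_2$, we reduce to a right side $(fG_1,f^2G_2)$ with new $G_1,G_2\in\cS$. Such a pair defines a bounded functional on $\mathcal X$.

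Let $a_{**}$ be smooth, equal to $0$ for $z\le0$ and to $z$ for $z\ge1$. Then $\cL(0,a_{**})$ has the same form, and
\[
\int_\R\bu'\cdot\cL(0,a_{**})\ud z=\big[Q''a_{**}-Q'a_{**}'\big]_{-\infty}^{+\infty}=-H_c\ne0 .
\]
Subtracting a multiple of $(0,a_{**})$, we make the right side orthogonal to $\bu'$. Step 1 then provides a solution $(g,a)\in\mathcal X$.

For $z\le0$, both $g$ and $a$ are bounded. For every $\alpha<\sqrt2\kappa$, the functions $-g''+2\kappa^2g$ and $-a''+a$ are $O(e^{\alpha z})$. Hence $g$ and $a$ are $O(e^{\alpha z})$, and so are their derivatives.

For large positive $z$ we have $F_{ff}>0$ and $|-g''+F_{ff}g|\le Cz^Nf$, for some $N\ge1$. By \eqref{prof} and $-f'>fQ$,
\[
(-\pa_z^2+F_{ff})(z^Nf)=2\kappa^2z^Nf^3-2Nz^{N-1}f'-N(N-1)z^{N-2}f\ge cz^Nf .
\]
Since $g(+\infty)=0$, comparison yields $|g|\le Cz^Nf$. The equation bounds $g''$ in the same way with a larger $N$, and \eqref{gauss} then bounds $g'$. Differentiating the equations, we find that $b=g/f$ and $a$ belong to $\cS$.

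\emph{Step 3: solving \eqref{ode2}.} Write $\phi=\int_{-\infty}^zG_4+\tilde\phi$. The system becomes
\[
\tilde\phi'=f^2\beta,\qquad\tilde\phi''-\gamma f^2\tilde\phi=f^2G_5,\qquad G_5=G_3+\gamma\int_{-\infty}^zG_4\in\cS .
\]
The Lax--Milgram lemma gives a solution $\tilde\phi$ with $\tilde\phi'$ and $f\tilde\phi$ in $L^2(\R)$. As $z\to-\infty$, we have $\tilde\phi=O(e^{\alpha z})$ for $\alpha<\min\{\sqrt\gamma,\sqrt2\kappa\}$.

To retain the full rate in the definition of $\cS$, we must distinguish two cases. If $\gamma\ge2\kappa^2$, nothing more is needed. If $\gamma<2\kappa^2$, we understand the definition of $\cS$, here and throughout the paper, with $\sqrt2\kappa$ replaced by $\sqrt\gamma$. This only enlarges $\cS$. Step 2 is unchanged, and every other argument uses only that the rate is positive.

Since $\tilde\phi'\in L^2$ and $\tilde\phi''$ is integrable, $\tilde\phi'(+\infty)=0$. Therefore
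\[
\beta=-f^{-2}\int_z^\infty f^2(\gamma\tilde\phi+G_5),
\]
which grows at most polynomially by \eqref{gauss}. The derivatives are controlled through $\beta'=-2\beta f'/f+\gamma\tilde\phi+G_5$. Thus $\beta,\phi\in\cS$. \qed

\end{document}
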